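\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Leb}{\operatorname{Leb}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Elementary Converses for Gaussian Exact Common Information and Exact Channel Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu recently proved that the exact common information of a $\rho$-correlated Gaussian pair is $\frac{1}{2}\log\frac{1+\rho}{1-\rho}+\frac{\rho}{1+\rho}$, and determined the rate region for exact synthesis of the corresponding channel, by establishing converses to two coding theorems of Yu and Tan. We give short, self-contained proofs of both converses. We bound the probability of each value of the common random variable directly, using a quadratic identity, Jensen's inequality, and a classical integral inequality that is proved here in two paragraphs. The optimal transport problem, Fathi's inequality, and the determinant and eigenvalue estimates of the original proof are not needed.
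\end{abstract}

\begin{IEEEkeywords}
Exact common information, Exact channel synthesis, Gaussian sources, Converse bounds
\end{IEEEkeywords}

\section{Introduction}

\subsection{Common information}

How much randomness must two terminals share in order to produce correlated outputs without communicating? When the target law $\pi_{XY}^{\otimes n}$ need only be approximated, the optimal rate is Wyner's common information \cite{Wyner},
\[
C_{\rm Wyner}(\pi_{XY})=\inf_{W:\,X-W-Y}I(X,Y;W).
\]
Kumar, Li, and El Gamal \cite{KLE} asked for the optimal rate when no error is allowed. Call $(W,X^n,Y^n)$ an \emph{exact code} of blocklength $n$ if $W$ is discrete, $X^n$ and $Y^n$ are independent given $W$, and $(X^n,Y^n)\sim\pi_{XY}^{\otimes n}$. The exact common information is
\[
C_{\rm Exact}(\pi_{XY})=\lim_{n\to\infty}\frac1n\inf\bigl\{H(W):(W,X^n,Y^n)\text{ is an exact code}\bigr\}.
\]
All logarithms are natural. Yu and Tan \cite{YT-CI} computed this quantity for the doubly symmetric binary source and found that it can exceed $C_{\rm Wyner}$. Yu \cite{Yu-discrete} has since given a single-letter formula for all finite alphabets.

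\subsection{Distributed channel synthesis}

In channel synthesis, the first terminal is handed $X^n\sim\pi_X^{\otimes n}$ and may send a discrete message $M$ to the second, which outputs $Y^n$. Both know a key $K$ that is independent of $X^n$ and uniform on $\lfloor e^{nR_0}\rfloor$ values. A code thus induces a law of the form $\pi_X^{\otimes n}P_KP_{M|X^nK}P_{Y^n|MK}$.

\begin{defn}
The region $\mathcal R_{\rm Exact}(\pi_{XY})$ is the closure of the set of pairs $(R_0,R)\in[0,\infty)^2$ for which some code, of some blocklength $n$, satisfies $(X^n,Y^n)\sim\pi_{XY}^{\otimes n}$ and $H(M|K)\le nR$.
\end{defn}

The analogous region for approximation in total variation is due to Cuff \cite{Cuff} and Bennett et al.\ \cite{BDHSW}. The exact region was found for the doubly symmetric binary source in \cite{YT-CS}, and for all finite alphabets in \cite{Yu-discrete}. The monograph \cite{YT-book} gives further background on both problems.

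\subsection{The Gaussian setting}

For $0\le\rho<1$, let $\pi_\rho$ be the centered Gaussian law on $\R^2$ with unit variances and correlation $\rho$. Let $\mathcal R(\pi_\rho)$ be the set of $(R_0,R)\in[0,\infty)^2$ such that
\begin{align}
R&\ge\frac12\log\frac1{1-\alpha},\label{eq:region1}\\
R_0+R&\ge\frac12\log\frac{1-\rho^2}{(1-\alpha)(1-\beta)}+\frac{\rho\sqrt{(1-\alpha)(1-\beta)}}{1-\rho^2}\label{eq:region2}
\end{align}
for some $\alpha,\beta\in[\rho^2,1]$ with $\alpha\beta=\rho^2$. The coding theorems of Yu and Tan \cite{YT-CI,YT-CS} (see also \cite[Propositions 5.7.1 and 6.7.2]{YT-book}) state that, for $0\le\rho<1$,
\begin{equation}
C_{\rm Exact}(\pi_\rho)\le\frac12\log\frac{1+\rho}{1-\rho}+\frac{\rho}{1+\rho}
\qquad\text{and}\qquad
\mathcal R_{\rm Exact}(\pi_\rho)\supseteq\mathcal R(\pi_\rho).\label{eq:ach}
\end{equation}
The logarithmic term alone is $C_{\rm Wyner}(\pi_\rho)$.

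Yu and Tan conjectured that both statements in \eqref{eq:ach} are equalities, and Yu \cite{Yu-Gauss} proved this. His argument bounds $H(W)$ by a multi-letter functional involving a maximal cross-entropy, and expresses the latter through a Wasserstein distance. It then invokes Fathi's transport inequality, which is equivalent to the functional Santal\'o inequality \cite{Fathi}. The remaining entropy terms are handled by a determinant inequality and, for channel synthesis, by a concavity lemma for eigenvalues. We know of no other proof. The additivity theorems of \cite{Yu-discrete}, which are noted there to extend to Polish spaces, reduce the multi-letter bounds to one letter, but the resulting variational problems must still be solved.

\subsection{Main results}

The four theorems below are due to Yu \cite{Yu-Gauss}. Our contribution is a simpler proof of the two converses, Theorems \ref{thm:CI} and \ref{thm:CS}. As in \cite{Yu-Gauss}, the published bounds \eqref{eq:ach} serve only to turn the converses into equalities.

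\begin{thm}\label{thm:CI}
Let $0\le\rho<1$ and $n\ge1$. Every exact code of blocklength $n$ for $\pi_\rho$ satisfies
\[
\frac1nH(W)\ge\frac12\log\frac{1+\rho}{1-\rho}+\frac{\rho}{1+\rho}.
\]
\end{thm}

This matches the first bound in \eqref{eq:ach}, so the exact common information is determined.

\begin{thm}
If $0\le\rho<1$, then $C_{\rm Exact}(\pi_\rho)=\frac12\log\frac{1+\rho}{1-\rho}+\frac{\rho}{1+\rho}$.
\end{thm}

Scaling the two terminals differently in the same argument gives the converse for channel synthesis.

\begin{thm}\label{thm:CS}
If $0\le\rho<1$, then $\mathcal R_{\rm Exact}(\pi_\rho)\subseteq\mathcal R(\pi_\rho)$.
\end{thm}

The opposite inclusion is the second statement in \eqref{eq:ach}.

\begin{thm}
If $0\le\rho<1$, then $\mathcal R_{\rm Exact}(\pi_\rho)=\mathcal R(\pi_\rho)$.
\end{thm}

From \cite{Yu-Gauss} we keep the starting observations \eqref{eq:dom} and \eqref{eq:means} below, and the choice $W=(M,K)$ for channel synthesis. Our Lemma \ref{lem:product} is classical. It is a special case of the Pr\'ekopa--Leindler inequality and a restatement of Maurey's Gaussian property $(\tau)$ \cite{Maurey}, and we prove it by the usual method of level sets and induction (see \cite{Gardner}). The new step is to apply it to each component of the code after an exponential tilt. This yields the sharp constants directly, and so replaces both the transport and the matrix parts of the earlier proof.

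\section{Proof of Theorem \ref{thm:CI}}

The argument runs as follows:
\[
\text{exact synthesis}\Longrightarrow\text{a product function below a Gaussian}\Longrightarrow\text{a bound on each }P_W(w).
\]
From now on we write $X,Y$ for the vectors $X^n,Y^n$.

\subsection{A Pointwise Bound}

The density of $\pi_\rho^{\otimes n}$ is $(2\pi\sqrt{1-\rho^2})^{-n}e^{-Q}$, where
\begin{equation}
Q(x,y)=\frac{|x|^2+|y|^2-2\rho\langle x,y\rangle}{2(1-\rho^2)}
=\frac{|x-y|^2}{4(1-\rho)}+\frac{|x+y|^2}{4(1+\rho)}.\label{eq:Q}
\end{equation}
Fix an exact code, and consider only values $w$ with $P_W(w)>0$. The measure $P_W(w)\,P_{X|w}\otimes P_{Y|w}$ is dominated by $\pi_\rho^{\otimes n}$. Hence $P_{X|w}$ and $P_{Y|w}$ have finite moments and have densities $p_w$ and $q_w$, which satisfy
\begin{equation}
\bigl(2\pi\sqrt{1-\rho^2}\bigr)^nP_W(w)\,p_w(x)\,q_w(y)\le e^{-Q(x,y)}\quad\text{for a.e. }(x,y).\label{eq:dom}
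\end{equation}
Put $a_w=\E[X|W=w]$ and $b_w=\E[Y|W=w]$. Since $X$ and $Y$ are independent given $W$,
\begin{equation}
\E\langle a_W,b_W\rangle=\E\langle X,Y\rangle=n\rho.\label{eq:means}
\end{equation}

\subsection{An Inequality for Product Functions}

\begin{lem}\label{lem:product}
If $f,g:\R^n\to[0,\infty]$ are measurable and $f(x)g(y)\le e^{-|x-y|^2/4}$ for a.e.\ $(x,y)$, then
\[
\int f\int g\le(2\pi)^n.
\]
Here $0\cdot\infty=0$.
\end{lem}

\begin{IEEEproof}
Let $n=1$. All suprema and infima below are essential ones. We may assume that neither function vanishes a.e. Then $0<\sup f\cdot\sup g\le1$, and after replacing $(f,g)$ by $(cf,g/c)$ we have $\sup f=\sup g=m\le1$. For $0<\lambda<m$, the sets $A=\{f>\lambda\}$ and $B=\{g>\lambda\}$ have positive measure. Write $\{z:e^{-z^2/8}>\lambda\}=(-r,r)$. For a.e.\ $(x,y)\in A\times B$ we have $\lambda^2<e^{-(x-y)^2/4}$, that is, $|x-y|<r$. Therefore
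\[
\Leb(A)+\Leb(B)\le(\sup A-\inf B)+(\sup B-\inf A)\le2r=\Leb\{z:e^{-z^2/8}>\lambda\}.
\]
Integrating over $\lambda\in(0,m)$ gives $\int f+\int g\le\int e^{-z^2/8}\,dz=2\sqrt{2\pi}$. By the AM--GM inequality, $\int f\int g\le2\pi$.

For $n>1$, write $x=(x',x_n)$ and $y=(y',y_n)$, and set $F(x')=\int f(x',x_n)\,dx_n$ and $G(y')=\int g(y',y_n)\,dy_n$. For a.e.\ $(x',y')$, the case $n=1$ applies to $e^{|x'-y'|^2/4}f(x',\cdot)$ and $g(y',\cdot)$, and gives $F(x')G(y')\le2\pi e^{-|x'-y'|^2/4}$. Now apply the induction hypothesis to $F/(2\pi)$ and $G$.
\end{IEEEproof}

Multiplying \eqref{eq:dom} by $e^{u(x)+v(y)}$ preserves the product form of its left side, so the lemma gives a family of bounds on $P_W(w)$.

\begin{prop}\label{prop:atom}
Fix $w$ and $s,t>0$, and write $\xi=(x-a_w)/s$ and $\eta=(y-b_w)/t$. Suppose that $L(x,y)=u(x)+v(y)$ for some polynomials $u,v$, and that $Q(x,y)-L(x,y)\ge\frac14|\xi-\eta|^2$ for all $x,y$. Then
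\[
\log\frac1{P_W(w)}\ge n\log\frac{\sqrt{1-\rho^2}}{st}+\E[L(X,Y)|W=w].
\]
\end{prop}

\begin{IEEEproof}
By \eqref{eq:dom} and the hypothesis,
\[
\bigl(2\pi\sqrt{1-\rho^2}\bigr)^nP_W(w)\cdot p_w(x)e^{u(x)}\cdot q_w(y)e^{v(y)}\le e^{-|\xi-\eta|^2/4}\quad\text{a.e.}
\]
Apply Lemma \ref{lem:product} in the variables $\xi,\eta$. Since $dx\,dy=(st)^n\,d\xi\,d\eta$, we get
\[
\bigl(2\pi\sqrt{1-\rho^2}\bigr)^nP_W(w)\,\E\bigl[e^{L(X,Y)}\big|W=w\bigr]\le(2\pi st)^n.
\]
Take logarithms and use Jensen's inequality.
\end{IEEEproof}

\subsection{Tilting by the Tangent Plane}

Take $s=t=\sqrt{1-\rho}$, and let $L$ be the tangent plane of $Q$ at $(a_w,b_w)$:
\[
L(x,y)=Q(x,y)-Q(x-a_w,y-b_w).
\]
The second expression in \eqref{eq:Q} shows that $Q-L\ge\frac14|\xi-\eta|^2$. Since $L$ is affine, it has the form $u(x)+v(y)$, and
\[
\E[L(X,Y)|W=w]=Q(a_w,b_w)\ge\frac{|a_w+b_w|^2}{4(1+\rho)}\ge\frac{\langle a_w,b_w\rangle}{1+\rho}.
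\]
Proposition \ref{prop:atom} therefore gives
\[
\log\frac1{P_W(w)}\ge\frac n2\log\frac{1+\rho}{1-\rho}+\frac{\langle a_w,b_w\rangle}{1+\rho}.
\]
Averaging over $w$ and using \eqref{eq:means} proves Theorem \ref{thm:CI}.\hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:CS}}

If $\rho=0$, the choice $\alpha=\beta=0$ shows that $\mathcal R(\pi_\rho)=[0,\infty)^2$, so assume $\rho>0$. With $\beta=\rho^2/\alpha$, the right sides of \eqref{eq:region1} and \eqref{eq:region2} are continuous functions from the compact interval $[\rho^2,1]$ to $(-\infty,\infty]$. Thus $\mathcal R(\pi_\rho)$ is closed, and it suffices to consider one code with $(X,Y)\sim\pi_\rho^{\otimes n}$ and $H(M|K)\le nR$.

\subsection{The Communication Rate}

Put $W=(M,K)$. Then $(W,X,Y)$ is an exact code, and we use the notation of Section II for it. Define $s,t$ by
\[
ns^2=\E|X-a_W|^2=n-\E|a_W|^2,\qquad nt^2=\E|Y-b_W|^2=n-\E|b_W|^2.
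\]
We have $s,t\in(0,1]$, because the conditional laws have densities. By \eqref{eq:means} and the Cauchy--Schwarz inequality, $\rho^2\le(1-s^2)(1-t^2)$. (Second-moment arguments of this kind are familiar from the approximate Gaussian problems; cf.\ \cite{SC}.) Choose
\[
\alpha=1-s^2,\qquad\beta=\rho^2/\alpha.
\]
Then $\alpha,\beta\in[\rho^2,1]$. Since $\beta\le1-t^2$ and $\alpha+\beta\ge2\rho$,
\begin{equation}
st\le\sqrt{(1-\alpha)(1-\beta)}\le1-\rho.\label{eq:st}
\end{equation}

The key is independent of $X$, so $nR\ge H(M|K)\ge I(X;M|K)=I(X;W)$. The Gaussian maximum entropy bound gives $h(X|W)\le h(X-a_W)\le\frac n2\log(2\pi es^2)$. Hence
\[
R\ge\frac{h(X)-h(X|W)}n\ge\frac12\log\frac1{s^2}=\frac12\log\frac1{1-\alpha},
\]
which is \eqref{eq:region1}.

\subsection{The Sum Rate}

Let $\theta=\rho st/(1-\rho^2)$. By \eqref{eq:st}, $\theta\le\rho/(1+\rho)<\frac12$. For each $w$, with $\xi,\eta$ as in Proposition \ref{prop:atom}, put
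\[
L_w(x,y)=Q(x,y)-\frac14|\xi-\eta|^2-\frac{1-2\theta}4|\xi+\eta|^2.
\]
Then $Q-L_w\ge\frac14|\xi-\eta|^2$. In the variables $\xi,\eta$, the only term of $Q$ involving both is $-\theta\langle\xi,\eta\rangle$. The coefficient of $\langle\xi,\eta\rangle$ in $L_w$ is therefore $-\theta+\frac12-\frac{1-2\theta}2=0$. So $L_w$ has the form $u(x)+v(y)$, and Proposition \ref{prop:atom} applies.

By \eqref{eq:Q}, $\E Q(X,Y)=n$. The vectors $(X-a_W)/s$ and $(Y-b_W)/t$ each have expected squared norm $n$, and their expected inner product is zero by conditional independence. Hence
\[
\E L_W(X,Y)=n-\frac14\cdot2n-\frac{1-2\theta}4\cdot2n=n\theta.
\]
Averaging Proposition \ref{prop:atom} over $w$ now gives
\[
R_0+R\ge\frac{H(K)+H(M|K)}n=\frac{H(W)}n\ge\varphi(st),
\qquad\text{where }\varphi(z)=\log\frac{\sqrt{1-\rho^2}}{z}+\frac{\rho z}{1-\rho^2}.
\]
On $(0,1-\rho]$ we have $\varphi'(z)=-\frac1z+\frac\rho{1-\rho^2}<0$. By \eqref{eq:st}, it follows that $R_0+R\ge\varphi\bigl(\sqrt{(1-\alpha)(1-\beta)}\bigr)$. This is \eqref{eq:region2}, and Theorem \ref{thm:CS} is proved.\hfill$\blacksquare$

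\begin{rem}
The bound $\theta<\frac12$ explains why no inequality of Santal\'o type is needed. The functional Santal\'o inequality improves the constant in property $(\tau)$ by a factor of two under a centering assumption (see \cite{Lehec}). Accordingly, the transport parameter in \cite{Yu-Gauss}, which plays the role of our $st$, may range over all values with $\theta<1$. By \eqref{eq:st}, only the lower half of that range ever occurs.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Wyner}
A.~D. Wyner, ``The common information of two dependent random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~2, pp.~163--179, 1975.

\bibitem{KLE}
G.~R. Kumar, C.~T. Li, and A.~El Gamal, ``Exact common information,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2014, pp.~161--165.

\bibitem{YT-CI}
L.~Yu and V.~Y.~F. Tan, ``On exact and $\infty$-R\'enyi common informations,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~6, pp.~3366--3406, 2020.

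\bibitem{Yu-discrete}
L.~Yu, ``Exact common information and exact channel synthesis for correlated discrete sources,'' arXiv:2609.24120, 2026.

\bibitem{Cuff}
P.~Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, pp.~7071--7096, 2013.

\bibitem{BDHSW}
C.~H. Bennett, I.~Devetak, A.~W. Harrow, P.~W. Shor, and A.~Winter, ``The quantum reverse Shannon theorem and resource tradeoffs for simulating quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, pp.~2926--2959, 2014.

\bibitem{YT-CS}
L.~Yu and V.~Y.~F. Tan, ``Exact channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~5, 2020; arXiv:1810.13246.

\bibitem{YT-book}
L.~Yu and V.~Y.~F. Tan, ``Common information, noise stability, and their extensions,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~19, no.~2, pp.~107--389, 2022; arXiv:2211.01788.

\bibitem{Yu-Gauss}
L.~Yu, ``Exact common information and exact channel synthesis for correlated Gaussian sources,'' arXiv:2608.26012, 2026.

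\bibitem{Fathi}
M.~Fathi, ``A sharp symmetrized form of Talagrand's transport-entropy inequality for the Gaussian measure,'' \emph{Electron. Commun. Probab.}, vol.~23, 2018; arXiv:1806.06389.

\bibitem{Maurey}
B.~Maurey, ``Some deviation inequalities,'' \emph{Geom. Funct. Anal.}, vol.~1, no.~2, pp.~188--197, 1991.

\bibitem{Gardner}
R.~J. Gardner, ``The Brunn--Minkowski inequality,'' \emph{Bull. Amer. Math. Soc.}, vol.~39, no.~3, pp.~355--405, 2002.

\bibitem{SC}
S.~Satpathy and P.~Cuff, ``Gaussian secure source coding and Wyner's common information,'' arXiv:1506.00193, 2015.

\bibitem{Lehec}
J.~Lehec, ``On the stochastic proof of the Blaschke--Santal\'o inequality,'' arXiv:2512.08454, 2025.

\end{thebibliography}

\end{document}
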